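# All Constants of Motion for the Discrete Calogero–Moser Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constants of motion of the discrete-time Calogero–Moser and Ruijsenaars–Schneider models are classified. In the rational case, those polynomial in the momenta are exactly the seminvariants of $N$ explicit binary forms. They include new constants of motion, and they remain independent where the known ones do not. In the trigonometric, hyperbolic and elliptic cases, no additional meromorphic constant of motion exists.

KEYWORDS: Calogero–Moser model, Ruijsenaars–Schneider model, super-integrability, integrable discretization, seminvariants

## 1. Introduction

Two questions arise whenever an integrable system is discretized. The first is whether the discrete system has more constants of motion than Liouville integrability requires. The second is what all of them are. Exhibiting $2N-1$ independent constants of motion for $N$ degrees of freedom answers only the first question, because they may degenerate on part of the phase space and need not generate the others polynomially.

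The rational Calogero–Moser (CM) model has the $N$ commuting constants of motion of Moser [1] and the $N-1$ additional ones of Wojciechowski [2]. Nijhoff and Pang discretized the CM models [3,4], and Nijhoff, Ragnisco and Kuznetsov [5] discretized their relativistic versions, the Ruijsenaars–Schneider (RS) models. With rational, trigonometric and elliptic interactions, this gives six integrable maps.

Ujino, Vinet, Yajima and Yoshida [6] proved that the rational CM map is maximally super-integrable, by deforming Wojciechowski's quantities. Drozdov, Gubbiotti and Latini [7] recently computed the Poisson algebra generated by the Moser-type and Wojciechowski-type quantities. Drozdov [8] extended both results to the rational RS map. To our knowledge, it has not been decided whether these algebras contain all polynomial constants of motion, or whether the other four maps are super-integrable.

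The aim of this paper is to settle both problems. For the two rational maps we find all polynomial constants of motion, and show that they form strictly larger algebras than those of [7,8]. For the other four maps we prove that every meromorphic constant of motion depends on the Moser-type ones.

Several ideas are borrowed. In continuous time, constants of motion have been constructed as highest-weight vectors of the conformal $sl_2$ [9,10]. Completeness arguments based on leading symbols are familiar for Dunkl operators [11,12]. The non-existence proof adapts Poincaré's argument with non-resonant tori [13].

In §2 we summarize the models. The rational maps are treated in §3 and the others in §4. Concluding remarks are given in §5.

## 2. The Discrete Calogero–Moser Models

All variables are complex, so the trigonometric case includes the hyperbolic one. Let $\Lambda$ be $\{0\}$, $\mathbb Z$ or a lattice, and let $\sigma(x)$ be respectively $x$, $\pi^{-1}\sin\pi x$ or the Weierstrass function. Fix $\eta\notin\Lambda$ and put

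$$
\zeta=\frac{\sigma'}{\sigma},\qquad r(x)=\frac{\sigma(x+\eta)}{\sigma(x)\sigma(\eta)},\qquad \rho(x)=\frac{\sigma(x+\eta)\sigma(x-\eta)}{\sigma(x)^2}.
$$

One time step is the correspondence $(x_i,u_i)\mapsto(y_i-c,v_i)$, $i=1,\dots,N$, where $c$ is a constant. For the CM models it is defined by

$$
u_i=\sum_j\zeta(y_j-x_i)-\sum_{j\ne i}\zeta(x_j-x_i),\qquad v_i=\sum_j\zeta(y_i-x_j)-\sum_{j\ne i}\zeta(y_i-y_j),\tag{2.1}
$$

and for the RS models by

$$
u_i=\frac{\prod_j r(y_j-x_i)}{\prod_{j\ne i}r(x_j-x_i)},\qquad v_i=\frac{\prod_j r(y_i-x_j)}{\prod_{j\ne i}r(y_i-y_j)}.\tag{2.2}
$$

In the rational CM case we take $c\neq0$. The map of [6], with coupling $\gamma$ and time step $\Delta t$, is obtained by setting $c^2=-\gamma\Delta t$ and $u_i=c^{-1}+p_i/\gamma$. In the rational RS case we take $c=0$, as in [5,8]. Otherwise $c$ is arbitrary.

Positions are called *admissible* if $x_i-x_j\notin\Lambda$ for $i\ne j$, and for RS also $x_i-x_j\notin\pm\eta+\Lambda$. The phase space consists of admissible $x\in(\mathbb C/\Lambda)^N$ together with $u\in\mathbb C^N$ (CM) or $u\in(\mathbb C^*)^N$ (RS). For $y$ near an admissible $x$, both $1/u_i$ and $1/v_i$ are holomorphic and have the form

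$$
(y_i-x_i)\bigl(1+O(|y-x|)\bigr).\tag{2.3}
$$

A *constant of motion* is a meromorphic function $F$ on the phase space such that

$$
F\bigl(y-c,v(x,y)\bigr)=F\bigl(x,u(x,y)\bigr)\tag{2.4}
$$

identically in $x$ and $y$. We call it *polynomial* if it is a finite sum $\sum f_\alpha(x)u^\alpha$, with negative exponents allowed for RS. The coefficients $f_\alpha$ are arbitrary meromorphic functions.

The Moser-type quantities $H_1,\dots,H_N$ are the following. For CM, $H_k$ is the sum of the principal $k\times k$ minors of

$$
L_{ij}=u_i\delta_{ij}+(1-\delta_{ij})\Phi(x_i-x_j),\tag{2.5}
$$

where $\Phi(x)$ is $1/x$, $\pi/\sin\pi x$ or $r(x)$ in the three cases. For RS,

$$
H_k=\sum_{|S|=k}\ \prod_{i\in S}u_i^{-1}\prod_{i<j,\ i,j\in S}\rho(x_i-x_j)^{-1}.\tag{2.6}
$$

Up to constant factors, these are the corresponding sums for the inverse of the Lax matrix of [5], whose variables $h_i^2$ are proportional to $u_i\prod_{j\ne i}\rho(x_i-x_j)$.

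We use the following results of [3–5]. Every branch of the time step preserves the symplectic form $\sum dp_i\wedge dx_i$, where we may take

$$
p_i=u_i\quad\text{(CM)},\qquad e^{p_i}=u_i\prod_{j\ne i}r(x_i-x_j)\quad\text{(RS)}.\tag{2.7}
$$

Moreover, the $H_k$ are conserved and Poisson commute.

### Matrix form of the rational maps

Let $\Lambda=\{0\}$, $X=\operatorname{diag}(x_i)$ and $\mathbf 1=(1,\dots,1)^T$. Define

$$
\begin{aligned}
&\text{CM:}&&L\text{ as in (2.5)},&&P=I-cL,&&Q=L,&&w=\mathbf 1,\\
&\text{RS:}&&L_{ij}=\frac{\eta}{u_i(x_j-x_i+\eta)},&&P=L,&&Q=I-L/\eta,&&w=(1/u_i)_i .
\end{aligned}
$$

In both cases

$$
[X,Q]+P+cQ=w\mathbf 1^T.\tag{2.8}
$$

Let a tilde denote the next time step, and put $Y=\operatorname{diag}(y_i)$ and $M_{ij}=\tilde w_i/(y_i-x_j)$. Then

$$
\tilde LM=ML,\qquad \tilde Q\tilde w=Mw,\qquad YM-MX=\tilde w\mathbf 1^T.\tag{2.9}
$$

The last identity is immediate. For CM the first two follow from (2.1) by partial fractions. For RS, use

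$$
E(s)=\prod_k\frac{r(x_k-s)}{r(y_k-s)}=1-\sum_k\frac{w_k}{s-x_k}+\sum_k\frac{\tilde w_k}{s-y_k-\eta}.
$$

The first identity says that the residues of $E(s)/[(y_i-s)(s-x_j-\eta)]$ sum to zero. The second says that $E(y_i)=0$.

Equations (2.8) and (2.9) give $M^{-1}YM=X+Q^{-1}w\mathbf 1^T=Q^{-1}(XQ+P+cQ)$. Hence $(\tilde X,\tilde L)$ is conjugate, by $MQ^{-1}$, to $\varphi_1(X,L)$, where

$$
\varphi_t(X,L)=(X+tPQ^{-1},\,L).\tag{2.10}
$$

This is the known solution of the rational maps [3,5]. The conjugating matrix is written as $M$ in [6], which makes no difference for the traces considered there.

## 3. Constants of Motion of the Rational Maps

Consider the $N$ polynomials

$$
B_m(t)=\operatorname{Tr}(XQ+tP)^m,\qquad m=1,\dots,N.\tag{3.1}
$$

In terms of the matrices $D_n$ and $L_n$ of [6],

$$
c\,(XQ+tP)=D_n(I-\Delta t\,c^{-1}L_n)+t\,\Delta t\,L_n .
$$

A *seminvariant* is a polynomial in the coefficients of $N$ generic polynomials $b_1(t),\dots,b_N(t)$, of degrees $1,\dots,N$, that is unchanged by all shifts of $t$. By (2.10), a time step sends $B_m(t)$ to $B_m(t+1)$. Every seminvariant evaluated on (3.1) is therefore conserved.

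The two highest coefficients of $B_m$ are $I_m$ and $mJ_m$, where

$$
I_m=\operatorname{Tr}P^m,\qquad J_m=\operatorname{Tr}XQP^{m-1}.
$$

Up to normalization, the constants of motion in [6–8] are the $I_m$ and the quantities $K_{mn}=J_mI_n-J_nI_m$. The simplest further seminvariant is the discriminant of $B_2$, which is proportional to

$$
A=\operatorname{Tr}(XQ)^2\,\operatorname{Tr}P^2-(\operatorname{Tr}XQP)^2 .\tag{3.2}
$$

To state the result we complete the phase space. Wilson [14] showed that

$$
\mathcal C_N=\{(X,L):\operatorname{rank}([X,L]+I)=1\}/GL_N
$$

is a smooth irreducible affine symplectic variety of dimension $2N$. For CM let $\mathcal C=\mathcal C_N$. For RS let $\mathcal C$ consist of the conjugacy classes of pairs with $\det L\ne0$ and $\operatorname{rank}([L,X]+\eta L)=1$. The substitution $X=-\eta X'L$ identifies this with the open subset $\det L\neq0$ of $\mathcal C_N$.

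Let $\mathcal U\subset\mathcal C$ be the open set where the eigenvalues of $X$ are admissible. Diagonalizing $X$ identifies $\mathcal U$ with the phase space modulo permutations.

**Theorem 1.** *For the rational CM and RS maps the following hold.*

1. *The polynomial constants of motion are exactly the seminvariants of $B_1,\dots,B_N$, divided in the RS case by arbitrary powers of $\det L$. They form a finitely generated algebra.*
2. *At every point of $\mathcal C$ where $Q$ is invertible and $P$ is not nilpotent, their differentials span a space of dimension $2N-1$. Their common level set through the point is the single curve $t\mapsto\varphi_t(X,L)$.*
3. *Let $N\ge2$. At every such point where $L$ has a multiple eigenvalue, the differentials of the $I_m$ and $K_{mn}$ span at most $2N-2$ dimensions. The quantity $A$ is not a polynomial in the $I_m$ and $K_{mn}$, even if $\det L$ is inverted in the RS case.*

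### Leading symbols

Where $L$ has distinct eigenvalues $\lambda_i$, we diagonalize $L$. A diagonal conjugation then brings $X$ to the form $\operatorname{diag}(q_i)$ plus an off-diagonal matrix depending only on $\lambda$. On $\mathcal C_N$ its entries are $X_{ij}=1/(\lambda_j-\lambda_i)$, and $(\lambda,q)$ are canonical coordinates up to permutation [14].

Regard $P$ and $Q$ as linear functions of $L$, and write $P_i=P(\lambda_i)$ and $Q_i=Q(\lambda_i)$. Then $\varphi_t$ acts by $q_i\mapsto q_i+tP_i/Q_i$.

Let $R=\mathbb C[\lambda_1,\dots,\lambda_N]$ for CM and $R=\mathbb C[\lambda_1^{\pm1},\dots,\lambda_N^{\pm1}]$ for RS. A regular function on $\mathcal C$ is a polynomial in $q$, whose coefficients lie in $R$ with the differences $\lambda_i-\lambda_j$ inverted. Its homogeneous part of highest degree in $q$ is called its *symbol*. The following lemma is known from Cherednik algebras [11], and we include a direct proof.

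**Lemma.** *Symbols belong to $R[q]^{S_N}$. The map sending a point of $\mathcal C$ to the spectra of $X$ and $L$ has finite fibres.*

*Proof.* For the first assertion it suffices to treat $\mathcal C_N$, since the RS case follows on multiplying by a power of $\det L$. The algebraic flow $(X,L)\mapsto(X,L+tX)$ has a locally nilpotent generator. By second-order perturbation theory, this generator is

$$
\sum_iq_i\frac{\partial}{\partial\lambda_i}-\sum_{i\ne j}\frac{2}{(\lambda_i-\lambda_j)^3}\frac{\partial}{\partial q_i}.
$$

Taking the highest degree in $q$, we see that every symbol is annihilated by a power of $\sum q_i\partial/\partial\lambda_i$. This operator raises the order of any pole along $\lambda_i=\lambda_j$ by exactly one. A symbol therefore has no such pole.

The ring $R[q]^{S_N}$ is a finite module over the subring generated by $R^{S_N}$ and the symbols $\sum q_i^k$ of $\operatorname{Tr}X^k$. The span of all symbols is a submodule, so it is finitely generated too. By induction on the degree in $q$, the coordinate ring of $\mathcal C$ is finite over $R^{S_N}[\operatorname{Tr}X,\dots,\operatorname{Tr}X^N]$. This proves the second assertion. ∎

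### Proof of part 1

Seminvariants of (3.1) are regular on $\mathcal C$ and conserved, so they are polynomial constants of motion. Conversely, let $F=\sum f_\alpha(x)u^\alpha$ satisfy (2.4).

*Step 1: $F$ is a regular function on $\mathcal U$.* Fix an admissible $y^0$. By (2.3), the image of $x\mapsto v(x,y^0)$ contains an open set. The monomials $v(x,y^0)^\alpha$ are thus linearly independent functions of $x$.

Choose generic points $x^\beta$, as many as there are monomials, such that the matrix $\bigl(v(x^\beta,y^0)^\alpha\bigr)$ is invertible. Equation (2.4) gives the linear system

$$
\sum_\alpha v(x^\beta,y)^\alpha f_\alpha(y-c)=\sum_\alpha f_\alpha(x^\beta)\,u(x^\beta,y)^\alpha .
$$

By Cramer's rule, each $f_\alpha(y-c)$ is rational in $y$ and regular at $y^0$. Permuting the $y_i$ fixes $u$ and permutes the $v_i$, so (2.4) also shows that $F$ is symmetric. Hence $F$ is regular on $\mathcal U$.

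*Step 2: $F$ is regular on $\mathcal C$.* The function $F\circ\varphi_t$ is rational in $t$ and equals $F$ for all integers $t$. It therefore equals $F$ for all $t$. In particular, the polar set of $F$ within $\{\det Q\ne0\}$ is invariant under $\varphi_t$.

Let $\operatorname{disc}L$ denote the discriminant of the characteristic polynomial of $L$. At a point where $\det Q\cdot\operatorname{disc}L\neq0$, the numbers $P_i/Q_i$ are distinct. The eigenvalues of $X+tPQ^{-1}$ are $tP_i/Q_i+O(1)$, so $\varphi_t$ moves this point into $\mathcal U$ for large $t$. Such a point is not a pole.

The polar set thus lies outside $\mathcal U$ and inside $\{\det Q\cdot\operatorname{disc}L=0\}$. These impose one algebraic condition on the spectrum of $X$ and one on the spectrum of $L$. By the Lemma, the polar set has codimension at least two. Since $\mathcal C$ is smooth, it is empty.

*Step 3: the symbol of $F$.* Let $g\in R[q]^{S_N}$ be the symbol, of degree $d$. It is invariant under $q_i\mapsto q_i+tP_i/Q_i$. Put $z_i=Q_iq_i$. The choice $t=-z_1/P_1$ gives

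$$
g=g\Bigl(0,\ q_2-\frac{z_1P_2}{P_1Q_2},\ \dots,\ q_N-\frac{z_1P_N}{P_1Q_N}\Bigr).
$$

All the denominators are coprime to $Q_1$ in $R$. Hence the coefficient of $q^\alpha$ in $g$ is divisible by $Q_1^{\alpha_1}$. By symmetry, and because the $Q_i$ are pairwise coprime, it is divisible by $\prod Q_i^{\alpha_i}$. Thus $g\in R[z]$.

In the RS case we multiply $F$ by a power of $\det L$ to clear the negative powers of $\lambda_i$. In both cases $g$ is then an element of

$$
\mathcal S=\mathbb C[P_1,\dots,P_N,z_1,\dots,z_N]^{S_N}
$$

that is invariant under $z_i\mapsto z_i+tP_i$.

*Step 4: subtracting a seminvariant.* By Weyl's theorem on vector invariants of the symmetric group [15], $\mathcal S$ is generated by the sums $\sum_iz_i^aP_i^b$ with $a+b\le N$. Up to constant factors, these are the coefficients of

$$
\beta_m(t)=\sum_i(z_i+tP_i)^m,\qquad m\le N .
$$

The substitution $b_m\mapsto\beta_m$ therefore maps the polynomial ring in the coefficients of the $b_m$ onto $\mathcal S$.

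This map is $SL_2$-equivariant, if we regard the $b_m$ as binary forms and the pairs $(z_i,P_i)$ as vectors. By complete reducibility, it is also surjective on the elements fixed by the shifts of $t$. It preserves degrees if $z_i$ has degree one, $P_i$ has degree zero, and the coefficient of $t^j$ in $b_m$ has degree $m-j$. Hence $g=\Gamma(\beta_1,\dots,\beta_N)$ for a seminvariant $\Gamma$ that is homogeneous of degree $d$.

Each coefficient of $B_m$ has the corresponding coefficient of $\beta_m$ as its symbol. So $F-\Gamma(B_1,\dots,B_N)$ is a regular constant of motion that either vanishes or has degree less than $d$ in $q$. Induction on $d$ gives the stated description.

Finally, the seminvariants of finitely many binary forms are finitely generated, by the theorem of Gordan and Hilbert [16]. ∎

### Proof of part 2

Since $P$ is not nilpotent at the given point, $I_k\ne0$ there for some $k\le N$. On the affine open set $W=\{I_k\det Q\neq0\}$, the function $s=J_k/I_k$ satisfies $s\circ\varphi_t=s+t$. Hence $W\cong W_0\times\mathbb C$, where $W_0=\{s=0\}$ is smooth and affine of dimension $2N-1$.

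Every regular function on $W_0$ extends to a $\varphi_t$-invariant function on $W$. This extension becomes regular on $\mathcal C$ after multiplication by a power of $I_k\det Q$, which is itself conserved. Regular functions separate the points and tangent vectors of $W_0$. The level set through the given point lies in $W$, so both assertions follow. ∎

### Proof of part 3

We have $I_m=\sum P_i^m$ and $J_m=\sum z_iP_i^{m-1}$. Two Vandermonde determinants give

$$
dI_1\wedge\dots\wedge dI_N\wedge dJ_1\wedge\dots\wedge dJ_N=\text{const}\cdot\det Q\cdot\operatorname{disc}L\cdot d^N\!\lambda\wedge d^N\!q .
$$

The last factor extends regularly to $\mathcal C$, being the Liouville form up to a unit. So where $\operatorname{disc}L=0$, the $dI_m$ and $dJ_m$ span at most $2N-1$ dimensions. By the Cayley–Hamilton theorem, other values of the indices add nothing to this span.

The span contains $dJ_k$, whose value on the generator of $\varphi_t$ is $I_k\neq0$. The differentials of conserved quantities vanish on this generator. The $dI_m$ and $dK_{mn}$ therefore span at most $2N-2$ dimensions.

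The $I_m$, the $K_{mn}$ and $\det L$ are homogeneous in $q$, so the algebra they generate contains the symbols of its elements. At $\lambda_1=\dots=\lambda_N$ all the $K_{mn}$ vanish, so these symbols become independent of $q$. The symbol of $A$ is $\sum_{i<j}(z_iP_j-z_jP_i)^2$. At $\lambda_1=\dots=\lambda_N$ it becomes $P_1^2Q_1^2\sum_{i<j}(q_i-q_j)^2$, which does depend on $q$. ∎

## 4. Absence of Additional Constants of Motion

We now show that super-integrability is lost as soon as the interaction is periodic.

**Theorem 2.** *For the trigonometric and elliptic CM and RS maps, with any $N$, $c$ and $\eta\notin\Lambda$, every meromorphic constant of motion $F$ satisfies*

$$
dF\wedge dH_1\wedge\dots\wedge dH_N=0 .
$$

The proof constructs a region of the complex phase space in which the map is a translation by a variable frequency vector, and in which the real frequencies fill an open subset of $\mathbb R^N$.

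*Step 1: an asymptotic region.* By rescaling, any chosen primitive period can be made equal to $1$. In the elliptic RS case we choose it so that the mean value $\bar\rho$ of $\rho$ over this period is nonzero.

Such a choice exists. The function $\rho(x)=\sigma(\eta)^2(\wp(\eta)-\wp(x))$ has no residues, so its integral over a period $\varpi$ does not depend on the path. This integral is $\sigma(\eta)^2\bigl(\wp(\eta)\varpi+2\zeta(\varpi/2)\bigr)$. By Legendre's relation, it cannot vanish for both basic periods.

Let $\varepsilon>0$ be a small parameter. We replace the $u_k$ by coordinates $a_k$, and define auxiliary quantities $\varepsilon_k$, $\rho_k$ and $c'$, as in the table. Here $\chi=\zeta$ for CM and $\chi=r$ for RS.

| case | $u_k$ | $\varepsilon_k$ | $\rho_k(x)$ | $c'$ |
|---|---|---|---|---|
| (a) trigonometric | $\chi(c+a_k)$ | $1$ | $1$ | $c$ |
| (b) elliptic CM | $1/(\varepsilon a_k)$ | $\varepsilon$ | $1$ | $0$ |
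| (c) elliptic RS | $1/(\varepsilon^ka_k\rho_k(x))$ | $\varepsilon^k$ | $\prod_{j<k}\bigl(\rho(x_j-x_k)/\bar\rho\bigr)$ | $0$ |

The positions range over a tube $|\operatorname{Im}(x_k-x_k^0)|<\delta$, with $\delta$ fixed. In (a) we take $x^0_k=ik/\varepsilon$. In (b) and (c) we fix $x^0$ and $\delta$ so that the closed tube is admissible.

The vector $a$ ranges over a polydisc with a real centre $a^0$ and a radius much smaller than $\delta$. In (b) and (c) we take $a_k^0=k$. In (a) we choose $a^0$ so that the values $\chi(c+a^0_k)$ are finite, nonzero and distinct. There $\chi$ is a Möbius function of $e^{2\pi ix}$, so $\chi'\neq0$ at these points.

All limits below are taken as $\varepsilon\to0$ and are uniform on this domain. By Cauchy's estimates they also hold for derivatives on slightly smaller domains. We shrink the domain finitely many times without comment.

There are functions $h_k$ of $H_1,\dots,H_N$ such that

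$$
h_k\to a_k .\tag{4.1}
$$

To define them, let $\lambda_k$ be the roots of $\sum_k(-1)^kH_k\lambda^{N-k}$, where $H_0=1$.

- In (a), $\Phi(x_i-x_j)\to0$ and $\rho(x_i-x_j)\to1$. So $\lambda_k\to u_k$ for CM and $\lambda_k\to u_k^{-1}$ for RS. Define $h_k$ by $\chi(c+h_k)=\lambda_k^{\pm1}$ accordingly.
- In (b), $\varepsilon L\to\operatorname{diag}(1/a_k)$. Put $h_k=1/(\varepsilon\lambda_k)$.
- In (c), the term $S=\{1,\dots,k\}$ dominates (2.6). Put $h_k=\varepsilon^{-k}\bar\rho^{\,k-1}H_k/H_{k-1}$.

Next put $d=y-x$. At fixed $d$, both $u$ and $v$ are periodic in each $x_k$. In (a), both $u_k$ and $v_k$ tend to $\chi(d_k)$. In (b) and (c) we have (2.3). In every case the inverse function theorem gives a holomorphic branch $d(x,a)$, which is $1$-periodic in each $x_k$ and satisfies

$$
\frac{d_k-c'}{\varepsilon_k}-a_k\rho_k(x)\to0 .\tag{4.2}
$$

Let $T$ be the map $(x,u)\mapsto(y-c',v)$ on this branch. It changes $a$ by $o(1)$ and changes $\operatorname{Im}x$ by much less than $\delta$. It preserves $h$ and the symplectic form.

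*Step 2: angle variables.* By (4.1), $(x,h)$ are coordinates. Since the $h_k$ Poisson commute, $\sum p_i\,dx_i$ is closed on each level set of $h$. So are the periodic forms

$$
\alpha_k=\sum_i\frac{\partial p_i}{\partial h_k}\,dx_i .
$$

The symplectic form equals $\sum dh_k\wedge\alpha_k$. Hence $T$ preserves the restriction of each $\alpha_k$ to the level sets.

By (2.7) and the table, $p_i$ is the sum of a function $\kappa_i(a_i)$ and a function of $x$. The derivatives $\kappa_i'$ do not vanish, and their ratios do not depend on $\varepsilon$. Thus (4.1) gives $\alpha_k/\kappa_k'(h_k)\to dx_k$.

Multiply these normalized forms by the inverse of their period matrix, which tends to the identity, and integrate from $x^0$. We obtain coordinates

$$
\theta=x+\psi(x,h),
$$

where $\psi$ is holomorphic, is $1$-periodic in each $x_k$, and tends to zero. On each level set $T$ preserves the $d\theta_k$. It therefore acts by $\theta\mapsto\theta+\omega(h)$, where

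$$
\omega_k=d_k-c'+\psi_k\circ T-\psi_k .
$$

Average this identity over $\theta\in x^0+[0,1]^N$. The last two terms cancel by Cauchy's theorem. The mean value of $\rho_k$ is $1$, as one sees by integrating first over $x_1,\dots,x_{k-1}$. Hence (4.2) yields

$$
\omega_k/\varepsilon_k\to h_k .
$$

Now fix a sufficiently small $\varepsilon$. The map $h\mapsto(\omega_k/\varepsilon_k)$ is then biholomorphic near $a^0$, and its image contains $a^0$. So $(\theta,\omega)$ are coordinates on the product of a tube and a polydisc $O$ with real centre, and

$$
T(\theta,\omega)=(\theta+\omega,\omega).
$$

*Step 3: non-resonance.* Let $G(s,\theta,\omega)$ be the value of $F$ at the point $(\theta,\omega)$ after all positions are translated by $s\in\mathbb C/\Lambda$. Equations (2.1) and (2.2) are translation invariant, so (2.4) becomes

$$
G(s-c'',\theta+\omega,\omega)=G(s,\theta,\omega),\qquad c''=c-c' .\tag{4.3}
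$$

The multiples of $c''$ have compact closure in $\mathbb C/\Lambda$. Indeed, $c''=0$ in (a), and $\mathbb C/\Lambda$ is compact in (b) and (c).

Restrict $\omega$ to $O\cap\mathbb R^N$. The translation in (4.3) then preserves the tube and Lebesgue measure, and the polar set of $G$ has measure zero. So for almost every $(s,\theta,\omega)$, the function $G$ is holomorphic at each point of the forward orbit and is constant along it.

Outside countably many hyperplanes of values of $\omega$, Kronecker's theorem shows that the closure of this orbit, with $\theta$ taken modulo $\mathbb Z^N$, contains $(s,\theta+\theta',\omega)$ for every real $\theta'$. By continuity, $G(s,\theta+\theta',\omega)=G(s,\theta,\omega)$ for all small real $\theta'$.

Hence $\partial G/\partial\theta=0$ almost everywhere on the set of real $\omega$, and by the identity theorem it vanishes identically. Setting $s=0$, we find that $F$ is a function of $H_1,\dots,H_N$ on an open set. The phase space is connected, so Theorem 2 follows. ∎

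## 5. Concluding Remarks

Among the six discrete CM and RS maps, exactly the two rational ones have additional meromorphic constants of motion. For these two, Theorem 1 gives all the polynomial constants of motion.

The description is uniform in the coupling and the time step, which enter only through the forms (3.1). Any classical generating set of seminvariants thus gives explicit generators. For $N=2$, the system of a linear and a quadratic form [16] gives $I_1$, $I_2$, $K_{21}$, $A$ and the resultant

$$
I_1^2\operatorname{Tr}(XQ)^2-2I_1J_1J_2+I_2J_1^2 ,
$$

together with $1/\det L$ in the RS case. We have not determined minimal generating sets for general $N$.

On a dense open set the new quantities are necessarily functions of the $2N-1$ quantities of [6,8], because the $I_m$ and $J_m$ are rational coordinates on $\mathcal C$. What they add is completeness of the algebra, and independence on the hypersurface $\operatorname{disc}L=0$, where the earlier quantities degenerate.

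Theorem 2 concerns single-valued meromorphic functions on the complex phase space. It does not exclude real-analytic constants of motion on a real scattering region, such as those of the continuous-time hyperbolic model [17]. The functions $\theta_j\omega_k-\theta_k\omega_j$ from §4 are in fact conserved by $T$, but they are multivalued.
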